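\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{sketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\newcommand{\den}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\true}{\mathit{tt}}
\newcommand{\Dev}{\mathbf{Dev}}
\newcommand{\Rf}{\mathbf{Ref}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
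\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\may}{may}
\DeclareMathOperator{\at}{at}

\title{Quantum Process Equivalence via Tests and Ancillas:\\
The Exact Power of Non-Deterministic Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equivalences of quantum processes agree with quantum theory only if
non-deterministic choices are restricted. Ceragioli, Gadducci, Lomurno and
Tedeschi proposed to characterise all the physically feasible choices. They
expected a congruence that respects quantum indistinguishability and still lets
sums simulate boolean guards.

We give such a characterisation for the finite, race-free fragment of their
calculus lqCCS. A way of resolving choices is feasible if it is obtained by
inserting dead code and then replacing sums with guards. The induced testing
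equivalence is a congruence with both properties. We prove a full abstraction
theorem: testing refinement is inclusion of matrix convex sets of behaviours.

We then show that an exact semantics cannot be decidable. Equivalence is
$\Pi^0_1$-complete already for qubit-free terms built from probabilistic choice,
non-deterministic choice and a single output. It is $\Pi^0_2$-complete in
general, and it cannot be approximated. For sequential classical processes
without probabilistic choice it is decidable, and refinement is a form of
simulation: Bell tests observe branching time.
\end{abstract}

\section{Introduction}

Quantum protocols are distributed programs whose participants hold and exchange
qubits. Process calculi describe them by adding quantum operations to CCS or to
the $\pi$-calculus~\cite{qpalg,cqp,qccs}, and verification then consists in
proving a protocol equivalent to its specification. Non-deterministic choice is
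needed to describe users, attackers and parts of a system that are left open. It
is also what makes equivalence hard to define. A scheduler that sees the whole
configuration reads a qubit without measuring it, and so separates processes that
no experiment can separate.

Ceragioli, Gadducci, Lomurno and Tedeschi~\cite{popl} isolated this problem in
their calculus lqCCS and identified two requirements. The first is
\emph{indistinguishability}: deterministic processes should not be separated by
ensembles with the same density operator. The second is \emph{guard refinement}:
a sum should be able to behave as any conditional on known classical values. They
met both by restricting observers only, and the resulting bisimilarity is not a
congruence. They left open a characterisation of the feasible choices of all
processes, and guessed that it would give a congruence with both properties.
Their later scheduled bisimilarity~\cite{aplas,journal} is a congruence, and it is
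decidable on a large class of processes. Its schedulers choose by syntactic tags,
however, so they make only some of the feasible choices.

A natural first answer is that a choice may depend on the classical values in its
scope, that is, it is resolved by a guard. This is not enough. Two components
that never communicate can correlate their choices by measuring entangled qubits
of their own. Code that performs such measurements and ignores the outcomes is
dead code, and its presence should not matter. We therefore resolve a process by
first inserting dead code and then replacing sums with guards. The result is an
ordinary choice-free process, so every behaviour that we admit can be built. We
say that $P$ \emph{feasibly refines} $Q$, written $P\sqsubseteq Q$, if no test
succeeds with higher probability on $P$ than on $Q$.

\begin{table}[t]
\centering\small
\caption{Testing equivalence under two ways of resolving choices. Here $\sqcap$ is
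non-deterministic choice, $\oplus$ is a fair coin, and $f$ ranges over the
functions from bits to bits.}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
PAIR OF PROCESSES & guards only & feasible\\
\midrule
$\Set_{\ket{+}}(q).M_{01}(q\rhd x).c!q$ \textbf{and}
$\Set_{\ket{0}}(q).M_{\pm}(q\rhd x).c!q$ & $\simeq$ & $\simeq$\\
the same pair, with $c!q\parallel(d!0\sqcap d!1)$ in place of $c!q$
& $\not\simeq$ & $\not\simeq$\\
$c?x.(d!0\sqcap d!1)$ \textbf{and} $\bigsqcap_f c?x.d!f(x)$
& $\simeq$ & $\not\simeq$\\
$(o!00\sqcap o!01)\oplus(o!10\sqcap o!11)$ \textbf{and}
$\bigsqcap_f\,(o!0f(0)\oplus o!1f(1))$ & $\simeq$ & $\not\simeq$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} shows the effect. The first two rows are versions of the two
examples that motivate~\cite{popl}, and they receive the intended verdicts. The
last two rows contain no qubits, yet a context separates each pair by a Bell
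test. Thus quantum contexts change the equivalence of classical processes. Our
results describe this equivalence.

\begin{enumerate}
\item \emph{Full abstraction} (Theorem~\ref{thm:fa}). Feasible refinement is
inclusion of explicitly defined matrix convex sets. It is a precongruence, it
needs no tags, and it satisfies indistinguishability and guard refinement.

\item \emph{Undecidability} (Theorem~\ref{thm:complexity}). Refinement and
equivalence are $\Pi^0_1$-complete on terms like those of the last row of
Table~\ref{tab}, which have no qubits, inputs, loops or parallel components. They
are $\Pi^0_2$-complete in general. No algorithm even separates refinement from
almost perfect distinguishability (Corollary~\ref{cor:gap}).

\item \emph{Branching time} (Theorem~\ref{thm:plain}). On sequential classical
processes without coins, feasible refinement is a decidable simulation preorder.
\end{enumerate}

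The hardness comes from $\mathrm{MIP}^*=\mathrm{RE}$~\cite{mip} and
from~\cite{mny}. What is new is that it reaches a single classical thread: the
second player of the non-local game is supplied by the quantification over
contexts. In particular, no decidable bisimilarity and no effective
axiomatisation captures exactly what feasible tests observe.

We work with finite processes and exclude races between communications. We also
use tests where~\cite{popl} uses bisimulations. The positive results are claimed
for this setting only.

\paragraph{Synopsis}
Section~\ref{sec:bg} fixes notation and recalls non-local games.
Section~\ref{sec:calc} presents the calculus. Section~\ref{sec:feas} characterises
feasible choices and proves full abstraction. Section~\ref{sec:work} studies
decidability. Section~\ref{sec:rw} discusses related works and
Section~\ref{sec:conc} concludes. Complete proofs are in the appendices.

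\section{Background}\label{sec:bg}

We refer to~\cite{watrous} for the standard facts of quantum information used
below.

\subsection{Superoperators and Instruments}

Hilbert spaces are finite-dimensional and come with a basis, in which we take
transposes. A classical value is a basis state. A \emph{superoperator} is a
completely positive, trace-preserving map. An \emph{instrument} from $K$ is a
finite family of completely positive maps $\mathcal N_j$, from $K$ to spaces
$K_j$, with $\sum_j\tr\mathcal N_j(\rho)=\tr\rho$. A \emph{POVM} is a finite
family of positive operators that sum to the identity $\one$. We leave implicit
the identity on wires that a map does not touch.

Suppose that some outputs of a map $F$ are inputs of a map $G$, and vice versa.
The \emph{link product} $F*G$ connects these wires~\cite{cdp}. Its Kraus operators
are the partial traces, over the connected wires, of the tensor products of Kraus
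operators of $F$ and $G$. It is bilinear, commutative and associative.

\subsection{Non-Local Games}

A \emph{game} $G$ consists of finite question sets $\mathsf X,\mathsf Y$, finite
answer sets $\mathsf A,\mathsf B$, a rational distribution $\pi$ on
$\mathsf X\times\mathsf Y$, and a predicate $V(x,y,a,b)\in\{0,1\}$. Its
\emph{quantum value} is
\[
\omega^*(G)=\sup\sum_{x,y,a,b}\pi(x,y)\,V(x,y,a,b)\,
\langle\psi|A^x_a\otimes B^y_b|\psi\rangle ,
\]
where the supremum is over finite-dimensional states $\psi$ and POVMs $(A^x_a)_a$
and $(B^y_b)_b$. In the CHSH game~\cite{chsh} the questions are uniform bits and
the players win if $a+b\equiv xy\pmod 2$. Classical players win with probability
at most $3/4$, while $\omega^*=\cos^2(\pi/8)>0.85$. We use two theorems.

\begin{theorem}[Ji, Natarajan, Vidick, Wright and Yuen~\cite{mip}]\label{thm:mip}
From a Turing machine one can compute a game $G$ such that $\omega^*(G)=1$ if the
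machine halts on the empty input, and $\omega^*(G)\le 1/2$ otherwise.
\end{theorem}

\begin{theorem}[Mousavi, Nezhadi and Yuen~\cite{mny}]\label{thm:mny}
Deciding whether a game $G$ has $\omega^*(G)=1$ is $\Pi^0_2$-complete.
\end{theorem}

\section{A Race-Free Process Algebra}\label{sec:calc}

We use a fragment of lqCCS in which every channel carries exactly one message.
Sums are then the only source of non-determinism.

\subsection{Syntax and Type System}

Processes are generated by the grammar
\[
P::=\nil_{\tilde q}\mid c!e\mid c?x.P\mid\mathcal E(\tilde q).P\mid
M(\tilde q\rhd x).P\mid\ite{e}{P}{P}\mid P\sqcap P\mid P\parallel P .
\]
The process $\nil_{\tilde q}$ discards the qubits $\tilde q$, and $c!e$ is an
asynchronous message carrying a classical value or a qubit. The three
\emph{prefixes} receive a message, apply a superoperator, and perform a
measurement with outcome $x$. The sum $P\sqcap Q$ stands for $\tau.P+\tau.Q$. In
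$P\parallel Q$ the channels that connect the two sides are restricted.

Classical variables range over finite sets. An expression denotes an arbitrary
function of the classical variables in scope, and the symbols $\mathcal E$ and $M$
may be selected by an expression. A process is \emph{closed} if it has no free
classical variable, and \emph{choice-free} if it contains no $\sqcap$. We write
$\Set$ for a superoperator that prepares a fixed state, and $M_{01}$, $M_\pm$ for
the measurements in the computational and Hadamard bases. As in~\cite{journal}, a
measurement of no qubits is a coin. We write $\bigoplus_i p_i\cdot P_i$ for a coin
followed by a conditional that selects $P_i$ with probability $p_i$.

The \emph{type} of a process lists the qubits that it owns, its input channels and
its output channels. Typing imposes three conditions.
\begin{enumerate}
\item Every qubit that is owned or received is sent or discarded exactly once, as
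in~\cite{popl}.
\item Every channel of the type is used exactly once. The branches of a
conditional or of a sum have the same type. The sides of a parallel composition
share no qubit, no input and no output, and a name restricted inside one side
does not occur in the other.
\item Channels are indexed by rational numbers, and in $c?x.P$ every channel
occurring in $P$ is greater than $c$.
\end{enumerate}
The last condition excludes deadlocks. From now on all processes are typed.

\subsection{Operational Semantics}

The reductions are those of lqCCS. A configuration pairs a density operator with a
process. An operation updates the state, a measurement produces a distribution of
configurations, and a message meets the matching input and is substituted in its
continuation. A conditional with a closed guard is identified with the branch that
it selects.

A closed prefix $\mu$ determines an instrument $(\mathcal L_v)_v$ on the wires of
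the process, and $\mu.P$ has one continuation $P_v$ for each $v$. For a classical
input, $\mathcal L_v$ reads the value $v$ from the wire $c$. For a measurement,
$\mathcal L_v(\rho)=M_v\rho M_v^\dagger$. In both cases $P_v=P[v/x]$. For an
operation or a quantum input there is a single $v$, and $\mathcal L_v$ is
$\mathcal E$ or the renaming of the wire $c$ to $x$.

A closed choice-free process then defines a map $\Sop(P)$ from its qubits and
inputs to its outputs. For a discard it is the trace. For a message it puts the
value or the qubit on the output wire. Otherwise
\[
\Sop(\mu.P)=\sum_v\Sop(P_v)\circ\mathcal L_v,\qquad
\Sop(P\parallel Q)=\Sop(P)*\Sop(Q).
\]

\begin{lemma}\label{lem:adequacy}
Let $P$ be closed and choice-free. Then $\Sop(P)$ is a superoperator. If $P$ has no
inputs, every maximal run from a state $\rho$ ends with one message on each
output, and the average state of these messages is $\Sop(P)(\rho)$.
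\end{lemma}
\begin{sketch}
Reductions preserve the average value of $\Sop$. If all components are waiting,
the input on the least channel can fire.
\end{sketch}

\subsection{A First Notion of Implementation}

Following~\cite{popl}, we write $P'\preceq P$ if $P'$ is obtained from $P$ by
replacing some sums $R\sqcap R'$ with $R$, with $R'$, or with $\ite{e}{R}{R'}$. The
guard $e$ may use any variable in scope. For closed $P$, let $\Res(P)$ be the
finite set of the maps $\Sop(P')$ with $P'\preceq P$ choice-free. Since guards are
arbitrary functions,
\begin{equation}\label{eq:res}
\begin{gathered}
\Res(\mu.P)=\Big\{\sum_v r_v\circ\mathcal L_v\ \Big|\ r_v\in\Res(P_v)\Big\},\\
\Res(P\sqcap Q)=\Res(P)\cup\Res(Q),\qquad
\Res(P\parallel Q)=\Res(P)*\Res(Q).
\end{gathered}
\end{equation}
Hence processes with the same set $\Res$ pass the same tests when choices are
resolved by guards only. This gives the three positive entries in the middle
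column of Table~\ref{tab}.

\section{Characterising the Power of Non-Deterministic Choices}\label{sec:feas}

We first show that guards miss some physical behaviours. We then define feasible
refinement and give it a fully abstract model.

\subsection{The Issue with Guards}

\begin{example}\label{ex:chsh}
Let $\Dev=c?x.(d!0\sqcap d!1)$, and let $\Dev'$ be a copy of it on other channels.
Let $\Rf$ be a choice-free referee that plays CHSH with them and reports the
result on a channel $\ok$. With guards only, $\Dev\parallel\Dev'\parallel\Rf$ wins
with probability at most $3/4$. An unrestricted scheduler sees both questions and
always wins.

Now prepare a Bell pair $r,r'$ at the start, replace $\Dev$ with
\[
c?x.M_x(r\rhd z).\big((d!0\sqcap d!1)\parallel\nil_r\big),
\]
and modify $\Dev'$ likewise. The outcome $z$ is never used, so we have only added
dead code. But $z$ is now in scope, and for suitable $M_x$ the guard $z=0$ wins
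with probability $\cos^2(\pi/8)$.
\end{example}

Guards alone thus certify a bound of $3/4$ that a physical implementation
violates, and they make the meaning of a process depend on its dead code.

\subsection{Feasible Refinement}

\begin{definition}[Implementations]
Let $\Xi$ be a set of fresh qubits, the \emph{ancillas}. A \emph{padding} of $P$ is
obtained by inserting operations and measurements that act on ancillas only, and
by putting discards of ancillas in parallel with subterms. The inserted prefixes
may be selected by any variable in scope. An \emph{implementation} of $P$ is a
choice-free process $I$ with $I\preceq P^+$ for some padding $P^+$. Its ancillas
start in state $\ket0$.
\end{definition}

A padding changes no message and no expression of $P$. Ancillas affect the rest of
the process only through the guards that replace its sums.

\begin{definition}[Feasible refinement]
Let $P$ and $Q$ be closed and of the same type. A \emph{test} is a context $C$ such
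that $C[P]$ and $C[Q]$ are closed, have no inputs, and have a single boolean output
$\ok$. Let $\may(C[P])$ be the supremum, over the implementations of $C[P]$, of the
probability of sending $\true$ when all qubits start in $\ket0$. We write
$P\sqsubseteq Q$ if $\may(C[P])\le\may(C[Q])$ for all tests, and $P\simeq Q$ if
also $Q\sqsubseteq P$.
\end{definition}

Tests may contain sums, and the hole may occur anywhere. A test can negate its
verdict, so $P\sqsubseteq Q$ also says that $P$ inherits from $Q$ all lower bounds
on success probabilities.

To describe implementations compositionally, we expose the ancillas as an extra
input. For a Hilbert space $K$, the set $\den{P}{K}$ consists of maps from $K$, the
qubits and the inputs of $P$ to its outputs. For a discard or a message it is
$\{\tr_K\otimes\,\Sop(P)\}$. Otherwise
\begin{align*}
\den{\mu.P}{K}&=\Big\{\sum_v F_v\circ\mathcal L_v\ \Big|\ F_v\in\den{P_v}{K}\Big\},\\
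\den{P_0\sqcap P_1}{K}&=\big\{F_0\circ\mathcal N_0+F_1\circ\mathcal N_1\ \big|\
F_z\in\den{P_z}{K_z},\ (\mathcal N_z:K\to K_z)_z\text{ an instrument}\big\},\\
\den{P_1\parallel P_2}{K}&=\big\{(F_1*F_2)\circ\mathcal N\ \big|\
F_z\in\den{P_z}{K_z},\ \mathcal N:K\to K_1\otimes K_2\text{ a superoperator}\big\},
\end{align*}
where the spaces $K_z$ are arbitrary. In words, a sum measures $K$ and a parallel
composition splits it. Let $\Theta$ denote transposition on $K$.

\begin{lemma}\label{lem:closure}
The following hold for closed processes.
\begin{enumerate}
\item If $(\mathcal N_j:K\to K_j)_j$ is an instrument and $F_j\in\den{P}{K_j}$, then
$\sum_jF_j\circ\mathcal N_j\in\den{P}{K}$.
\item If $F\in\den{P}{K}$, then $F\circ\Theta\in\den{P}{K}$.
\item If $R$ is choice-free, then $\den{R}{K}=\{\tr_K\otimes\,\Sop(R)\}$ and
$\den{P\parallel R}{K}=\den{P}{K}*\Sop(R)$.
\end{enumerate}
\end{lemma}
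\begin{sketch}
By induction on the process. For the first point, the outcome $j$ is classical, so
it can be passed to both sides of a parallel composition.
\end{sketch}

The first point says that the family $(\den{P}{K})_K$ is a \emph{matrix convex
set}~\cite{ew}. The next theorem identifies the feasible choices.

\begin{theorem}\label{thm:feasible}
The set $\den{P}{K}$ consists of the maps $\Sop(I)\circ\mathcal N$, where $I$ is an
implementation of $P$ and $\mathcal N$ is a superoperator from $K$ to its ancillas.
In particular, $\den{P}{\C}$ is the set of behaviours of the implementations of
$P$.
\end{theorem}
\begin{sketch}
Inserted prefixes are absorbed by Lemma~\ref{lem:closure}. Conversely, the
instruments in the definition can be performed by inserted measurements.
\end{sketch}

\subsection{Behavioural Assessment of Feasible Refinement}

The set $\den{P}{\C}$ does not determine how $P$ behaves in a context, because the
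choices of the context may be entangled with those of $P$.

\begin{example}\label{ex:rows}
Consider the last two rows of Table~\ref{tab}. In both rows, a bit $x$ is drawn by
the test or by the process, and the process reports a bit $a$. Let the test run
$\Dev$ on a random question $y$, obtain an answer $b$, and accept if
$a+b\equiv xy\pmod 2$.

The processes on the left choose $a$ after seeing $x$, so they reach
$\cos^2(\pi/8)$. Those on the right choose $f$ independently of $x$ and $y$. Given
$f$, the two answers form a classical strategy, so they reach at most $3/4$.
\end{example}

Our first main result says that the whole family $(\den{P}{K})_K$ is exactly what
tests observe. A bar denotes topological closure.

\begin{theorem}[Full abstraction]\label{thm:fa}
$P\sqsubseteq Q$ if and only if $\den{P}{K}\subseteq\overline{\den{Q}{K}}$ for all
$K$.
\end{theorem}
\begin{sketch}
Inclusion is preserved by all operators. The converse is harder, because ancillas
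cannot be sent, so a test has no access to $K$. We use two extra components of the
form $\Dev$. Their statistics force them to measure known projections on a
maximally entangled state, and one of them swaps this entanglement onto $K$. Any
implementation involving $Q$ that reproduces the statistics yields an element of
$\den{Q}{K}$ close to the given element of $\den{P}{K}$.
\end{sketch}

\begin{corollary}\label{cor:props}
Feasible refinement is a preorder with the following properties.
\begin{enumerate}
\item If $P\sqsubseteq Q$, then $C[P]\sqsubseteq C[Q]$ whenever both are closed and
typed.
\item If $P$ and $Q$ are choice-free, then $P\simeq Q$ if and only if
$\Sop(P)=\Sop(Q)$.
\item If $P'\preceq P$, then $P'\sqsubseteq P$.
\item $P\sqsubseteq Q$ if and only if $P\sqcap Q\simeq Q$.
\end{enumerate}
\end{corollary}

The second point is indistinguishability in its strongest form. For example, the
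sources in the first row of Table~\ref{tab} both send $\one/2$, so no context
separates them, whether or not it contains sums. The third point is guard
refinement. It accounts for the second row, where a test can measure $q$ with
$M_{01}$ and compare the result with the bit on $d$. The first process passes with
probability $1$ by sending $x$ on $d$. The second always passes with probability
$1/2$.

\section{Feasible Refinement at Work}\label{sec:work}

We now ask which refinements can be checked by an algorithm. In this section the
entries of all Kraus operators are algebraic numbers.

\subsection{Choice-Free Specifications}

When a specification has no sums, as for teleportation, ancillas play no role.

\begin{proposition}\label{prop:det}
If $F\in\den{P}{K}$ and $\rho$ is a state of $K$, then $F(\rho\otimes\cdot)$ is an
affine combination of elements of $\Res(P)$. Hence, for choice-free $Q$, we have
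$P\sqsubseteq Q$ if and only if $\Res(P)=\{\Sop(Q)\}$, and this is decidable.
\end{proposition}
\begin{sketch}
Every entangled state is an affine combination of product states.
\end{sketch}

\subsection{Probabilistic and Non-Deterministic Choice}

A \emph{generator} is a process built from $\bigoplus$, $\sqcap$ and constant
messages on one classical channel $o$. With guards only, $\bigoplus$ distributes
over $\sqcap$, so every generator reduces to a finite set of distributions. The
last row of Table~\ref{tab} shows that this law fails for feasible choices. We now
show that no effective set of laws can replace it.

Fix a game $G$ and a rational $\theta\in(0,1]$. We may assume that every
$x\in\mathsf X$ has positive probability $\pi(x)$. The channel $o$ carries either a
pair $(y,b)$ or a symbol $\bot$. In the following generators, the last summand
$o!\bot$ of each coin takes the remaining probability.
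\begin{align*}
P_G&=\bigoplus_x\pi(x)\cdot\bigsqcap_a\Big(\bigoplus_{y,b}
\frac{\pi(y|x)V(x,y,a,b)}{|\mathsf B|}\cdot o!(y,b)\ \oplus\ o!\bot\Big),\\
Q_\theta&=\bigsqcap_y\Big(\bigoplus_b\frac{\theta}{|\mathsf B|}\cdot
\big(o!(y,b)\sqcap o!\bot\big)\ \oplus\ o!\bot\Big).
\end{align*}
The process $P_G$ plays the first player and proposes a question and a winning
answer for the second. The specification $Q_\theta$ must commit to the question in
advance.

\begin{theorem}\label{thm:game}
$P_G\sqsubseteq Q_\theta$ if and only if $\omega^*(G)\le\theta$.
\end{theorem}
\begin{sketch}
Once the POVMs of the first player are fixed, membership in $\den{Q_\theta}{K}$ is
a semidefinite program. Every feasible point of its dual provides a shared state
and a strategy for the second player.
\end{sketch}

Call a process \emph{sequential} if each of its parallel compositions has a
choice-free side. Generators are sequential.

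\begin{theorem}\label{thm:complexity}
The relations $\sqsubseteq$ and $\simeq$ are $\Pi^0_1$-complete on generators and on
sequential processes. They are $\Pi^0_2$-complete on all processes.
\end{theorem}
\begin{sketch}
The first lower bound follows from Theorems~\ref{thm:game} and~\ref{thm:mip}, and
the second from Theorem~\ref{thm:mny}. For the upper bounds, the denotations are
semialgebraic once all dimensions are bounded.
\end{sketch}

So the valid equations between generators are not recursively enumerable. The
difficulty does not come from small differences in probability.

\begin{corollary}\label{cor:gap}
Fix a rational $\varepsilon\in(0,1/2)$. No algorithm, given qubit-free processes
$P$ and $Q$, distinguishes the case $P\sqsubseteq Q$ from the case where some test
has $\may(C[P])\ge1-\varepsilon$ and $\may(C[Q])\le\varepsilon$.
\end{corollary}
\begin{sketch}
Run many copies of $P_G$, or of $Q_{1/2}$, in parallel.
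\end{sketch}

\subsection{Classical Sequential Processes}

Write $c!e.P$ for $c!e\parallel P$. A \emph{plain} process is built from $\nil$,
classical inputs, outputs $c!e.P$, conditionals and sums, and it uses its channels
in increasing order. It has neither qubits nor coins, so each element of $\Res(P)$
is a function from input values to output values. We call $P$ \emph{functional} if
$\Res(P)$ is a singleton. The \emph{summands} of $P$ are the processes obtained by
splitting its top-level sums.

The third row of Table~\ref{tab} shows that a choice cannot always be moved before
an input. It can be moved when only one branch of the input has anything to
choose. We perform all these harmless moves by decomposing a closed plain process
into \emph{atoms}:
\[
\at(\nil)=\{\nil\},\qquad\at(P\sqcap Q)=\at(P)\cup\at(Q),\qquad
\at(c!v.P)=\{c!v.R\mid R\in\at(P)\}.
\]
If at least two branches $P_v$ of $c?x.P$ are not functional, then $c?x.P$ is its
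own only atom. Otherwise, fix a value $v_0$ such that all the other branches are
functional. The atoms of $c?x.P$ are obtained by replacing the branch $P_{v_0}$
with each of its atoms.

\begin{definition}
For closed plain processes of the same type, $P\lesssim Q$ holds if for every atom
$R$ of $P$ there is a summand $S$ of $Q$ such that one of the following holds:
\begin{itemize}
\item $R=S=\nil$;
\item $R=c!v.R'$ and $S=c!v.S'$ with $R'\lesssim S'$;
\item $R=c?x.R'$ and $S=c?x.S'$ with $R'_v\lesssim S'_v$ for all $v$.
\end{itemize}
\end{definition}

This is a recursion on the number of channels, so $\lesssim$ is decidable.

\begin{theorem}\label{thm:plain}
For closed plain processes, $P\sqsubseteq Q$ if and only if $P\lesssim Q$.
\end{theorem}
\begin{sketch}
An irreducible family of projections cannot be split between two summands. If an
atom refines no summand of $Q$, we combine the counterexamples for the single
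summands into one irreducible family. This needs two non-functional branches,
whose measurements can be made incompatible.
\end{sketch}

Suppose that in $P$ no sum directly follows an output, and that each input either
has no sum below it or has two non-functional branches. Then atoms are just
summands, and $\lesssim$ is the usual late simulation. Guards observe only the set
of functions $\Res(P)$, whereas feasible tests observe when choices are made.

\section{Related Works}\label{sec:rw}

\subsection*{Quantum Process Calculi}

The calculus, the relation $\preceq$ and the two requirements are taken
from~\cite{popl}, which also compares the bisimilarities of QPAlg, CQP and qCCS.
The same authors study testing equivalence in~\cite{testing}. Their scheduled
bisimilarity~\cite{aplas,journal} covers races and has a labelled
characterisation, and our model does neither. It compares processes under the same
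tag-based scheduler, which has no conditionals and holds no entanglement. Our
undecidability result is therefore consistent with the decision procedure
of~\cite{journal}, and it shows the cost of admitting all feasible choices.

\subsection*{Probabilistic Schedulers}

Schedulers with local information were used to obtain compositional linear-time
semantics in~\cite{dahj,switched}. Our resolution by guards is an instance of that
idea. Model checking under such schedulers is undecidable for systems with
unbounded runs~\cite{giro}, while our terms have no loops. Under unrestricted
schedulers, probabilistic contexts observe branching~\cite{lsv}, and the testing
preorders of finite processes are simulations with complete
axiomatisations~\cite{dghm}. Theorem~\ref{thm:plain} is analogous to~\cite{lsv},
but our contexts learn nothing about the hidden choices of the process and rely on
entanglement.

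\subsection*{Non-Locality}

The link between incompatible measurements and Bell violations is
classical~\cite{wolf}, and Bluhm and Nechita describe joint measurability through
matrix convexity~\cite{bn}. Our proof of full abstraction is self-contained, but
its ingredients have known sources. Self-testing goes back to Mayers and
Yao~\cite{my}. Its combination with entanglement swapping appears
in~\cite{bowles,sarkar}. The use of real projections and Jordan products follows
Chen, Man\v{c}inska and Vol\v{c}i\v{c}~\cite{cmv}, and the reduction to real
matrices is that of~\cite{mmg}.

Theorem~\ref{thm:game} uses the steering theorem of~\cite{hjw}. The construction
behind Theorem~\ref{thm:plain} is in the spirit of the finite-dimensional
representations of free products in~\cite{el}. For related undecidability results
in operator algebras, see~\cite{msz}. We are not aware of earlier work that resolves
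the sums of a process calculus with entanglement, or that studies the resulting
congruence.

\section{Conclusions and Future Work}\label{sec:conc}

For finite race-free processes, we characterised the feasible resolutions of
non-determinism and gave a fully abstract model of the congruence that they induce.
This congruence has the two properties required in~\cite{popl}. It is decidable
against choice-free specifications and on plain processes, and it is undecidable
as soon as probabilistic and non-deterministic choices are nested.

\paragraph{Discussion}
Our notion of feasibility rests on two modelling decisions. Ancillas are
finite-dimensional and may be entangled from the start. Moreover, they never
interact with the qubits of the process, not even with the discarded ones. Under
these decisions, every decidable equivalence must identify some pair of generators
that a feasible test separates, or separate some pair that no feasible test does.
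Approximations such as scheduled bisimilarity are thus unavoidable in automatic
verification.

\paragraph{Future Work}
We do not know how to extend full abstraction to races, where one must also say
what the order of messages may depend on. Recursion and a bisimulation version of
feasible refinement are open as well. It would also be useful to have decidable
precongruences contained in $\sqsubseteq$ that cover device-independent protocols.

\appendix

\section{Proofs of Section~\ref{sec:calc}}

\begin{proof}[Proof of Lemma~\ref{lem:adequacy}]
Assume first that $P$ has no inputs. Each reduction removes a prefix, so runs are
finite. After evaluating the top-level conditionals, a term is a parallel
composition of discards, messages and prefixed components. An operation or a
measurement can always fire. Suppose that all prefixed components are inputs, and
let $c$ be the least channel on which one of them waits. By typing, some component
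writes on $c$. It cannot have the form $d?x.R$, because $c$ would occur in $R$ and
so $d<c$. Hence it is a message, and a communication can fire. A final term thus
consists of discards and messages, and for it the claim is the definition of
$\Sop$.

Next, suppose that $(\rho,P)$ reduces to $(\rho_i,P_i)$ with probability $p_i$.
Then $\Sop(P)(\rho)=\sum_ip_i\Sop(P_i)(\rho_i)$. For operations and measurements,
this is the prefix clause together with the bilinearity and associativity of $*$.
For a communication, it holds because linking a message to an input is
substitution. This proves the second claim.

For any $P$, the map $\Sop(P)$ is completely positive by construction. It preserves
the trace by the second claim, applied to $P$ in parallel with a message on each of
its inputs.
\end{proof}

\section{Proofs of Section~\ref{sec:feas}}

\subsection{Proofs of Lemma~\ref{lem:closure} and Theorem~\ref{thm:feasible}}

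\begin{proof}[Proof of Lemma~\ref{lem:closure}]
(1) We use induction on $P$. For discards and messages, the instrument preserves
the trace. For a prefix, exchange the sums over $j$ and $v$ and apply the induction
hypothesis for each $v$.

For a sum, write $F_j=\sum_zF_{j,z}\circ\mathcal M_{j,z}$ with
$F_{j,z}\in\den{P_z}{K_{j,z}}$. Let $K'_z$ be the direct sum of the $K_{j,z}$ over
$j$, and let $F'_z$ measure the index $j$ and then apply $F_{j,z}$. By induction,
$F'_z\in\den{P_z}{K'_z}$. Put
$\mathcal M'_z=\sum_j\mathcal M_{j,z}\circ\mathcal N_j$, where the $j$-th term lands
in the $j$-th summand of $K'_z$. These maps form an instrument, and
$\sum_zF'_z\circ\mathcal M'_z=\sum_jF_j\circ\mathcal N_j$.

For a parallel composition, write $F_j=(F_{j,1}*F_{j,2})\circ\mathcal M_j$ and
define $K'_z$ and $F'_z$ in the same way. Use the superoperator
$\sum_j\mathcal M_j\circ\mathcal N_j$, whose $j$-th term lands in
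$K_{j,1}\otimes K_{j,2}\subseteq K'_1\otimes K'_2$. Both sides then read the same
$j$.

(2) The map $\Theta\circ\mathcal N\circ\Theta$ is obtained from $\mathcal N$ by
conjugating its Kraus operators, so this operation preserves instruments. We have
$F\circ\mathcal N\circ\Theta=(F\circ\Theta)\circ(\Theta\circ\mathcal N\circ\Theta)$.
Moreover $\tr\circ\,\Theta=\tr$, and transposition on $K_1\otimes K_2$ is the tensor
product of the two transpositions. The claim follows by induction on $P$.

(3) The first equality follows by induction on $R$. The second follows from the
first and from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
Let $H_\Xi$ be the space of the ancillas $\Xi$, and write $P\gamma$ for $P$ under a
valuation $\gamma$ of the variables in scope.

Let $I$ be an implementation of $P$. We show
$\Sop(I\gamma)\in\den{P\gamma}{H_\Xi}$ by induction on the padding. An inserted
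prefix or discard is an instrument on $H_\Xi$, and its outcome does not occur in
$P$, so Lemma~\ref{lem:closure}(1) applies. A resolved sum selects one summand,
which is the clause for $\sqcap$ with one of the two maps equal to zero. The other
constructs match their clauses. By Lemma~\ref{lem:closure}(1) again, every
$\Sop(I)\circ\mathcal N$ lies in $\den{P}{K}$.

For the converse we prove a uniform statement by induction on $P$. \emph{Given
$F_\gamma\in\den{P\gamma}{K_\gamma}$ for finitely many valuations $\gamma$, there
are one implementation $I$ and superoperators $\mathcal N_\gamma:K_\gamma\to H_\Xi$
with $F_\gamma=\Sop(I\gamma)\circ\mathcal N_\gamma$.} We can always enlarge $\Xi$ by
discarded qubits, so we may assume that every $K_\gamma$ embeds in $H_\Xi$. Any
instrument from $K_\gamma$ to $H_\Xi$ is then performed by an inserted measurement,
selected by $\gamma$. Its operators are the Kraus operators of the instrument,
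together with the projection on $K_\gamma^\perp$.
\begin{itemize}
\item For a discard or a message, discard the ancillas.
\item For $\mu.P'$, the induction hypothesis gives $I'$ and maps
$\mathcal N_{\gamma,v}$. Insert after $\mu$ an operation that performs
$\mathcal N_{\gamma,v}$, and let $\mathcal N_\gamma$ be the embedding.
\item For a conditional, treat each branch with the valuations that select it.
\item For a sum resolved by instruments $(\mathcal M_{\gamma,z})_z$, the induction
hypothesis gives $I_0,I_1$ and maps $\mathcal N_{\gamma,z}$. Insert a measurement
that performs $(\mathcal N_{\gamma,z}\circ\mathcal M_{\gamma,z})_z$, guard the sum by
$z$, and let $\mathcal N_\gamma$ be the embedding.
\item For a parallel composition split by $\mathcal M_\gamma$, implement the two
sides with disjoint ancillas and take
$\mathcal N_\gamma=(\mathcal N_{\gamma,1}\otimes\mathcal N_{\gamma,2})\circ\mathcal M_\gamma$.
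\end{itemize}
Finally, for $K=\C$ the map $\mathcal N$ is a state, which an inserted operation
prepares from $\ket0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fa}}

\paragraph{Soundness.}
Assume the inclusions and let $C$ be a context. An element of $\den{C[P]}{K}$ is a
continuous expression in finitely many elements of sets $\den{P}{K'}$. Replacing
them with close elements of $\den{Q}{K'}$ shows that
$\den{C[P]}{K}\subseteq\overline{\den{C[Q]}{K}}$. For a test and $K=\C$,
Theorem~\ref{thm:feasible} gives $\may(C[P])\le\may(C[Q])$.

\medskip
For completeness, assume $P\sqsubseteq Q$. The contexts below use fresh names and
never put the hole under an input, so they are typed for both processes.

\paragraph{Step 1: distributions.}
Suppose that $C[P]$ has no inputs and one classical output. Then every output
distribution of $C[P]$ is a limit of output distributions of $C[Q]$. Indeed, the
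latter form a convex set by Lemma~\ref{lem:closure}(1). A distribution outside its
closure is separated from it by the expectation of a function $f$, which we can
scale to take values in $[0,1]$. The test that receives the output $t$ and accepts
with probability $f(t)$ would contradict $P\sqsubseteq Q$.

\paragraph{Step 2: tomography.}
Consider the choice-free context $C_0=\Set(\ldots).([\,\cdot\,]\parallel R)$. The
first operation prepares a Bell pair for each qubit of $P$ and for each quantum
input, with one half kept by $R$. The process $R$ sends the other halves on the
quantum inputs and uniformly random values on the classical inputs. In parallel,
it receives all outputs in increasing order. It then applies an informationally
complete measurement to all its qubits, and sends its whole record $t$ on a fresh
channel.

By Lemma~\ref{lem:closure}(3), the elements of $\den{C_0[P]}{K}$ are the images of
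those of $\den{P}{K}$ under a fixed linear map. Each image is described by a POVM
$(E_t)_t$ on $K$. The distribution of $t$ on a state $\rho$ of $K$ determines the
Choi matrix of $F(\rho\otimes\cdot)$, so the linear map is injective on the span of
the denotations. It therefore suffices to prove
$\mathcal P_K\subseteq\overline{\mathcal Q_K}$, where $\mathcal P_K$ and
$\mathcal Q_K$ are the sets of POVMs obtained from $P$ and $Q$.

By Lemma~\ref{lem:closure}, both families are closed under $E\mapsto E^\T$ and
under the combinations
\begin{equation}\label{eq:comb}
\sum_jV_j^\dagger E^jV_j\qquad\text{with}\qquad\sum_jV_j^\dagger V_j=\one .
\end{equation}
Let $E\in\mathcal P_K$, and let $\ket{\pm i}=(\ket0\pm i\ket1)/\sqrt2$. The POVM
$E\otimes\proj{i}+E^\T\otimes\proj{{-i}}$ is real, it lies in
$\mathcal P_{K\otimes\C^2}$, and it compresses to $E$. So we may assume that the
matrices $E_t$ are real.

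\paragraph{Step 3: the test.}
Let $K$ have basis $e_1,\dots,e_d$, let $L$ have basis $e_0,\dots,e_d$, and let
$J:L\to K$ delete the coordinate $0$. Let
$\mathcal V=\{0,1,2,3,4\}^{d+1}\setminus\{0\}$, and put $p_v=vv^\T/|v|^2$ for
$v\in\mathcal V$.

Put $C_0[\,\cdot\,]$ in parallel with two components of the form $\Dev$ and a
referee. The first component is asked a question in $\mathcal V\cup\{\star\}$ and
the second a question in $\mathcal V$. The referee draws the questions uniformly,
and outputs them with the two answers and with $t$. By the clause for $\parallel$,
an output distribution is given by a tripartite state, a POVM for $t$, and binary
POVMs for the two components. We write $B_v$, $B_\star$ and $D_v$ for their
operators for the answer $1$.

With $P$ in the hole, choose the following strategy. The process holds $K$ and uses
$E$. The first component holds $K\otimes L$ and the second holds $L$. The two
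copies of $K$ are maximally entangled, and so are the two copies of $L$. Let $B_v$
and $D_v$ be $p_v$ on $L$, and let $B_\star$ project on
$d^{-1/2}\sum_{i\ge1}e_i\otimes e_i$. With $\kappa=1/(d^2(d+1))$, the expectations
are
\begin{equation}\label{eq:stats}
\langle B_v\rangle=\langle D_v\rangle=\frac1{d+1},\qquad
\langle B_vD_w\rangle=\frac{\tr(p_vp_w)}{d+1},\qquad
\langle E_tB_\star D_v\rangle=\kappa\tr(E_tJp_vJ^\T).
\end{equation}

By Step 1, there is a sequence of strategies with $Q$ in the hole whose statistics
converge to these. Let $G^n\in\mathcal Q_{K_n}$ be the POVM used by $Q$ in the
$n$-th strategy. After enlarging the spaces of the two components, we may assume
that the state is a unit vector $\psi$ and that $B_v,B_\star,D_v$ are projections.
From now on these symbols refer to the $n$-th strategy, and we omit the index $n$
from them. Write $X\approx Y$ if $\|(X-Y)\psi\|\to0$. All operators below are
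bounded uniformly in $n$, so $\approx$ is preserved by multiplication on the left.

\paragraph{Step 4: the algebra of the second component.}
By~\eqref{eq:stats},
\[
\|(B_v-D_v)\psi\|^2=\langle B_v\rangle+\langle D_v\rangle-2\langle B_vD_v\rangle\to0,
\]
so $B_v\approx D_v$. Hence $\langle D_vD_w\rangle\to\tr(p_vp_w)/(d+1)$. It follows
that $\sum_v\lambda_vD_v\approx0$ whenever $\sum_v\lambda_vp_v=0$ with real
$\lambda_v$.

The matrices $p_v$ with $v=e_i$, or $v=e_i+e_j$ and $i<j$, form a basis of the real
symmetric matrices on $L$. Let $\phi$ be the linear map with $\phi(p_v)=D_v$ on
this basis. Then $\phi(p_v)\approx D_v$ for all $v\in\mathcal V$, and
\[
\phi(p_v)^2\approx\phi(p_v)D_v\approx\phi(p_v)B_v=B_v\phi(p_v)\approx B_vD_v
=D_vB_v\approx D_v^2=D_v\approx\phi(p_v).
\]
So the vector-valued polynomial
$u\mapsto\big(\phi(uu^\T)^2-|u|^2\phi(uu^\T)\big)\psi$ tends to zero on the grid
$\{0,\dots,4\}^{d+1}$. It has degree $4$, so by interpolation all its coefficients
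tend to zero.

Write $u=u_0e_0+w$, with $w$ in the real span of $e_1,\dots,e_d$. Put
\[
X=\phi(e_0e_0^\T)=D_{e_0},\qquad Y(w)=\phi(e_0w^\T+we_0^\T),\qquad
W(w)=\phi(ww^\T).
\]
The coefficient of $u_0^2$ gives
\begin{equation}\label{eq:jordan}
Y(w)^2+XW(w)+W(w)X\approx W(w)+|w|^2X .
\end{equation}

\paragraph{Step 5: extracting a behaviour of $Q$.}
Summing the last equation of~\eqref{eq:stats} over $t$, with $v=e_0$, gives
$\|B_\star X\psi\|^2=\langle B_\star D_{e_0}\rangle\to0$. The operator
$G^n_tB_\star$ commutes with $X$, $Y(w)$ and $W(w)$. Multiply~\eqref{eq:jordan} by
it and take expectations. The terms containing $X$ vanish in the limit. By
linearity of~\eqref{eq:stats} in $p_v$, we obtain
\[
\lim_n\,\langle G^n_tB_\star Y(w)^2\rangle=\lim_n\,\langle G^n_tB_\star W(w)\rangle
=\kappa\,w^\T E_tw .
\]
Define a linear map $R_n$ on $K$ by $R_ne_i=\kappa^{-1/2}B_\star Y(e_i)\psi$, and put
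$M^n_t=R_n^\dagger(G^n_t\otimes\one)R_n$. We have shown that
$w^\T M^n_tw\to w^\T E_tw$ for all real $w$. Since $E_t$ is real symmetric,
\[
N^n_t:=\tfrac12\big(M^n_t+(M^n_t)^\T\big)\to E_t,\qquad Z_n:=\sum_tN^n_t\to\one .
\]
Expand $R_n$ in a basis of the spaces of the two components. This gives maps
$V_j:K\to K_n$ with
\[
M^n_t=\sum_jV_j^\dagger G^n_tV_j,\qquad
(M^n_t)^\T=\sum_j\bar V_j^\dagger(G^n_t)^\T\bar V_j .
\]
For large $n$, the POVM $(Z_n^{-1/2}N^n_tZ_n^{-1/2})_t$ is therefore a
combination~\eqref{eq:comb} of copies of $G^n$ and of its transpose. It lies in
$\mathcal Q_K$ and converges to $E$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:props}]
Transitivity follows from Theorem~\ref{thm:fa}. The first point holds because tests
are closed under composition with contexts. The second follows from
Theorem~\ref{thm:fa} and Lemma~\ref{lem:closure}(3). For the third, the denotation
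of a summand is contained in that of the sum, and the clauses are monotone. So
$\den{P'\gamma}{K}\subseteq\den{P\gamma}{K}$ for every valuation, by induction on
$P$. For the fourth, $P$ and $Q$ both refine $P\sqcap Q$. Conversely, if
$P\sqsubseteq Q$ then $\den{P\sqcap Q}{K}\subseteq\overline{\den{Q}{K}}$ by
Lemma~\ref{lem:closure}(1) and continuity.
\end{proof}

\section{Proofs of Section~\ref{sec:work}}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
We use induction on $P$ and~\eqref{eq:res}. The claim is clear for discards and
messages. For a prefix, take an affine combination for each $v$ and multiply the
weights. For a sum, $\mathcal N_z(\rho)=\lambda_z\rho_z$ for states $\rho_z$ and
weights with $\lambda_0+\lambda_1=1$. For a parallel composition,
$\mathcal N(\rho)$ is an affine combination of product states, and $*$ is bilinear.

If $\Res(P)=\{\Sop(Q)\}$, then
$\den{P}{K}=\{\tr_K\otimes\,\Sop(Q)\}=\den{Q}{K}$, because states span the operators
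on $K$. The converse holds because $\Res(P)\subseteq\den{P}{\C}$. The finite set
$\Res(P)$ is computable from~\eqref{eq:res}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:game} and~\ref{thm:complexity}}

\begin{lemma}\label{lem:seq}
In the clause for $\sqcap$ one may take $K_z=K$ and
$\mathcal N_z(\rho)=\sqrt{Z_z}\,\rho\sqrt{Z_z}$ for a POVM $(Z_z)_z$. If $Q$ is
sequential, then $\den{Q}{K}$ is a compact semialgebraic set, computable from $Q$
and $\dim K$.
\end{lemma}
\begin{proof}
Let $Z_z$ be the operator with $\tr\mathcal N_z(\rho)=\tr(Z_z\rho)$. Then
$\mathcal N_z$ factors as $\rho\mapsto\sqrt{Z_z}\,\rho\sqrt{Z_z}$ followed by a
superoperator, which is absorbed by Lemma~\ref{lem:closure}(1). By this and
Lemma~\ref{lem:closure}(3), the definition of $\den{Q}{K}$ involves no space other
than $K$. Each clause is then a polynomial image of a compact semialgebraic set.
\end{proof}

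\begin{proof}[Proof of Theorem~\ref{thm:game}]
An element of the denotation of either process is a POVM on $K$. It is determined
by its operators for the outputs $(y,b)$, which we write as $T_{y,b}/|\mathsf B|$.
Unfolding the clauses, the elements of $\den{P_G}{K}$ are given by
\begin{equation}\label{eq:T}
T_{y,b}=\sum_{x,a}\pi(x,y)V(x,y,a,b)\,A^x_a
\end{equation}
for arbitrary POVMs $(A^x_a)_a$. The elements of $\den{Q_\theta}{K}$ are given by
$T_{y,b}=\theta\sqrt{Z_y}H_{y,b}\sqrt{Z_y}$, where $(Z_y)_y$ is a POVM and
$0\le H_{y,b}\le\one$. Equivalently,
\begin{equation}\label{eq:Z}
0\le T_{y,b}\le\theta Z_y\quad\text{for all }y,b,\text{ for some POVM }(Z_y)_y .
\end{equation}
This set is closed. By Theorem~\ref{thm:fa}, we must show that every family of the
form~\eqref{eq:T} satisfies~\eqref{eq:Z} if and only if $\omega^*(G)\le\theta$.

Suppose that every such family satisfies~\eqref{eq:Z}. Then every strategy wins with
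probability
\[
\sum_{y,b}\langle\psi|T_{y,b}\otimes B^y_b|\psi\rangle
\le\theta\sum_y\langle\psi|Z_y\otimes\one|\psi\rangle=\theta .
\]

Conversely, suppose that $\omega^*(G)\le\theta$, and fix $T$ as in~\eqref{eq:T}.
Consider the following semidefinite program and its dual:
\begin{align*}
&\min\Big\{\lambda\ \Big|\ S_y\ge T_{y,b}\text{ for all }y,b,\quad
\sum_yS_y\le\lambda\one\Big\},\\
&\max\Big\{\sum_{y,b}\tr(\sigma_{y,b}T_{y,b})\ \Big|\ \sigma_{y,b}\ge0,\quad
\sum_b\sigma_{y,b}=\rho\text{ for all }y,\quad\tr\rho=1\Big\}.
\end{align*}
The first is strictly feasible, so the two values agree. Its minimum is attained,
since its sublevel sets are compact.

Take a feasible point of the dual and put
$\ket\psi=(\sqrt\rho\otimes\one)\sum_i\ket{ii}$. Let $B^y_b$ be the transpose of
$\rho^{-1/2}\sigma_{y,b}\rho^{-1/2}$, with inverses taken on the support of $\rho$.
Complete each $(B^y_b)_b$ to a POVM by adding to one outcome the transpose of the
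projection on $\ker\rho$. Then
$\langle\psi|T_{y,b}\otimes B^y_b|\psi\rangle=\tr(\sigma_{y,b}T_{y,b})$, so the dual
objective is the winning probability of a strategy.

Both values are thus at most $\theta$. For an optimal $(S_y)_y$ we have
$\sum_yS_y/\theta\le\one$. Adding the difference to one of the operators
$S_y/\theta$ gives a POVM that satisfies~\eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
By Corollary~\ref{cor:props}(4), it suffices to treat $\sqsubseteq$.

For the game of Theorem~\ref{thm:mip}, Theorem~\ref{thm:game} shows that
$P_G\sqsubseteq Q_{1/2}$ if and only if the machine does not halt. This gives
$\Pi^0_1$-hardness on generators.

Next, for any game $G$, let $N_G$ consist of a referee for $G$, which reports on
$\ok$, and two components that receive a question and choose any answer. Then
$\den{N_G}{\C}$ is the set of winning probabilities of finite-dimensional
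strategies. By Theorem~\ref{thm:fa} and Lemma~\ref{lem:closure},
$\ok!\true\sqsubseteq N_G$ if and only if $\omega^*(G)=1$. Theorem~\ref{thm:mny}
gives $\Pi^0_2$-hardness.

For the upper bounds, let $\den{P}{d}^m$ be the part of $\den{P}{\C^d}$ obtained with
intermediate spaces of dimension at most $m$. These sets are compact, semialgebraic
and computable. They increase with $m$, and their union is $\den{P}{\C^d}$.
First-order statements about them are decidable by Tarski's theorem.

If $Q$ is sequential, then by Lemma~\ref{lem:seq} refinement says that
$\den{P}{d}^m\subseteq\den{Q}{\C^d}$ for all $d$ and $m$. This is a $\Pi^0_1$
statement. In general, by compactness, refinement says that for all $d,m,n$ there
is $m'$ such that every point of $\den{P}{d}^m$ is at distance less than $1/n$ from
some point of $\den{Q}{d}^{m'}$. This is a $\Pi^0_2$ statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
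Take $G$ from Theorem~\ref{thm:mip} and put $\eta=1/(|\mathsf Y||\mathsf B|)$. Let
$P$ and $Q$ be $n$ parallel copies of $P_G$ and of $Q_{1/2}$, on distinct channels.
If the machine does not halt, then $P\sqsubseteq Q$ by Theorem~\ref{thm:game} and
Corollary~\ref{cor:props}(1).

Suppose that it halts. The test runs $n$ components that receive a uniform question
$y_i$ and choose an answer $b_i$. It counts a \emph{hit} when the $i$-th copy
outputs $(y_i,b_i)$, and it accepts if there are at least $5\eta n/8$ hits. With
$P$, use $n$ independent copies of a strategy that wins with probability at least
$3/4$. By~\eqref{eq:T}, the hits are independent and each has probability at least
$3\eta/4$.

With $Q$, the instruments of different components act on different tensor factors,
so we may sample their outcomes in any order. First sample the initial choices
$y'_i$ of all copies. Then sample all questions $y_i$ and answers $b_i$. Then toss
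the coins of all copies. A hit at $i$ requires that $y_i=y'_i$ and that the $i$-th
coin selects $b_i$. These events are independent, and each has probability
$\eta/2$. By Chebyshev's inequality, a value of $n$ computable from $\eta$ and
$\varepsilon$ gives the stated gap. An algorithm as in the statement would thus
decide the halting problem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plain}}

For a plain process, an element $F\in\den{P}{K}$ is a family of POVMs
$(F(\vec o\,|\,\vec\imath\,))_{\vec o}$ on $K$, one for each tuple of inputs. An
output prefix fixes the first entry of $\vec o$. An input prefix collects arbitrary
elements $F_v\in\den{P_v}{K}$. By Lemma~\ref{lem:seq}, a sum forms
$\sum_z\sqrt{Z_z}F_z\sqrt{Z_z}$.

The sets $\den{P}{K}$ are closed, so $\sqsubseteq$ is their inclusion for all $K$. By
Lemma~\ref{lem:closure}(1), they are closed under direct sums and under
compressions $V^\dagger FV$ with $V$ an isometry. They contain $f\one$ for every
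function $f\in\Res(P)$. If $P$ is functional they contain nothing else, by
Proposition~\ref{prop:det}.

Call $F$ \emph{projective} if all its operators are projections, and
\emph{irreducible} if they have no common non-trivial invariant subspace.

\begin{lemma}\label{lem:witness}
If $P\not\sqsubseteq Q$, then for some $K$ there is an irreducible projective
element of $\den{P}{K}\setminus\den{Q}{K}$.
\end{lemma}
\begin{proof}
Every $F\in\den{P}{K}$ is a compression of a projective element, by induction on
$P$. For a sum, take the direct sum of the two dilations. For an input, dilate each
branch and add copies of a function in $\Res(P_v)$ until the dimensions agree. Then
conjugate the branches by unitaries so that the embeddings of $K$ agree.

If $F$ is not in the denotation of $Q$, neither is its dilation. The dilation is a
direct sum of irreducible elements of the denotation of $P$, and one of them is not
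in the denotation of $Q$.
\end{proof}

\begin{lemma}\label{lem:pure}
An irreducible projective $F\in\den{Q}{K}$ lies in $\den{S}{K}$ for some summand $S$
of $Q$.
\end{lemma}
\begin{proof}
Let $F=\sum_zG_z$ with $G_z=\sqrt{Z_z}F_z\sqrt{Z_z}$. Each
$G_z(\vec o\,|\,\vec\imath\,)$ lies below the projection
$F(\vec o\,|\,\vec\imath\,)$. For fixed $\vec\imath$ these projections are
orthogonal, and $Z_z=\sum_{\vec o}G_z(\vec o\,|\,\vec\imath\,)$. Hence
$Z_zF=FZ_z=G_z$. By Schur's lemma $Z_z$ is a scalar, so $F=F_z$ for any $z$ with
$Z_z\neq0$. Repeat the argument for nested sums.
\end{proof}

\begin{lemma}\label{lem:atom}
Let $R$ be an atom, and let $R\not\sqsubseteq S_k$ for finitely many plain processes
$S_k$ of the same type. Then some irreducible projective $F\in\den{R}{K}$ lies in no
$\den{S_k}{K}$.
\end{lemma}
\begin{proof}
We use induction on the number of channels. By Lemma~\ref{lem:pure}, we may replace
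each $S_k$ with its summands. If $R=\nil$, there is no $S_k$ and we take $K=\C$. If
$R=c!v.R'$, the $S_k$ that send another value exclude every $F$, and the induction
hypothesis handles the others.

Let $R=c?x.R'$ and $S_k=c?x.S'_k$. For each $k$, choose $v_k$ with
$R'_{v_k}\not\sqsubseteq S'_{k,v_k}$. Suppose that $R'_{v_k}$ is functional, with
function $f$. Then $f\one$ is not in the denotation of $S'_{k,v_k}$ for any $K$, so
$S_k$ excludes every $F$. We drop these indices $k$.

If $R$ was obtained by replacing a branch $v_0$ with an atom, then $v_k=v_0$ for all
remaining $k$. Apply the induction hypothesis to that atom, and use scalars in the
other branches.

Otherwise $R$ has at least two non-functional branches. By
Lemma~\ref{lem:witness}, choose an irreducible projective $W_k$ that is in the
denotation of $R'_{v_k}$ but not of $S'_{k,v_k}$. For each $v$, let $U_v$ be the
direct sum of the $W_k$ with $v_k=v$ and of all functions in $\Res(R'_v)$. Let
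$\mathcal B_v$ be the $*$-algebra generated by the operators of $U_v$. Let
$z_k\in\mathcal B_{v_k}$ be the central projection onto the irreducible components
equivalent to $W_k$.

If the branch $v$ is not functional, then $U_v$ has two inequivalent components. So
$\mathcal B_v$ contains projections other than $0$ and $\one$, and the $z_k$ are of
this kind. Using projections from another such branch as separators, choose a list
$p_1,\dots,p_m$ with $m\ge1$ such that
\begin{itemize}
\item $p_i\in\mathcal B_{u_i}$ is a projection other than $0$ and $\one$;
\item $u_i\neq u_{i+1}$ for all $i<m$;
\item every $z_k$ occurs in the list.
\end{itemize}

We build an element of the denotation of $R$ in which $p_m\cdots p_1\neq0$. Take
orthonormal vectors $e_0,\dots,e_m$ and further mutually orthogonal spaces $N_i$.
Identify $H_i=\operatorname{span}(e_{i-1},e_i)\oplus N_i$ with the space of
$U_{u_i}$, in such a way that $\langle e_i|p_i|e_{i-1}\rangle=1/2$. To do so, take
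$e_{i-1}$ and $e_i$ to be $(\xi\pm\zeta)/\sqrt2$, for unit vectors $\xi$ in the
range and $\zeta$ in the kernel of $p_i$. Let $H=H_1+\dots+H_m$.

For each $v$, the spaces $H_i$ with $u_i=v$ are orthogonal, because their indices
are not consecutive. Let the branch $v$ act as $U_v$ on each of them, and as a fixed
function of $\Res(R'_v)$ on their orthogonal complement. This defines a projective
$F'\in\den{R}{H}$ and a representation of each $\mathcal B_v$ on $H$.

We claim that $p_j\cdots p_1e_0$ lies in $H_1+\dots+H_j$ and has coefficient
$2^{-j}$ on $e_j$. This is clear for $j=1$. For the inductive step, write the vector
as $2^{-j}e_j+r$. The vector $r$ is orthogonal to every $H_i$ with $i>j$, so
$p_{j+1}r$ stays in $H_1+\dots+H_j$ and is orthogonal to $e_{j+1}$. The vector
$p_{j+1}e_j$ lies in $H_{j+1}$ and has coefficient $1/2$ on $e_{j+1}$. This proves
the claim, so $p_m\cdots p_1\neq0$.

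The product is then non-zero on some irreducible component $F$ of $F'$, and so
every $z_k$ is non-zero there. Hence the branch $v_k$ of $F$ contains a copy of
$W_k$. If $F$ were in the denotation of $S_k$, compressing to that copy would put
$W_k$ in the denotation of $S'_{k,v_k}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
First, $P$ has the same denotation as the sum of its atoms. This follows by
induction on $P$. Outputs commute with sums. For an input whose branch $v_0$ is
decomposed, every other branch is a scalar $f\one$, and
$\sum_z\sqrt{Z_z}\,f\one\sqrt{Z_z}=f\one$.

Hence $P\sqsubseteq Q$ if and only if every atom of $P$ refines $Q$. By
Lemmas~\ref{lem:atom} and~\ref{lem:pure}, an atom refines $Q$ if and only if it
refines some summand of $Q$. By the clauses for outputs and inputs,
$c!v.R'\sqsubseteq c!w.S'$ if and only if $v=w$ and $R'\sqsubseteq S'$. Likewise,
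$c?x.R'\sqsubseteq c?x.S'$ if and only if $R'_v\sqsubseteq S'_v$ for all $v$. So
$\sqsubseteq$ satisfies the recursion that defines $\lesssim$, and the two agree by
induction on the number of channels.
\end{proof}

\end{document}
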